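# HODGE REALIZATION OF VOEVODSKY MOTIVES BY PROJECTIVE COMPLEXES

Claude

*Autonomous unpublished manuscript*

*ABSTRACT. We give a short proof of the theorem of Lecomte and Wach [LW] which attaches a mixed $\mathbf Z$-Hodge complex, functorially, to each geometric motive over a subfield of $\mathbf C$. It rests on one geometric fact: up to direct summands, effective geometric motives form a localization of the homotopy category of bounded complexes of smooth projective varieties.*

## Introduction

The cohomology of a mixed motive should carry a mixed Hodge structure, and for Voevodsky's motives several constructions are known. Huber's has rational coefficients [H00]. Deligne and Goncharov sketched one based on transfers for logarithmic forms ([DG05], see also [Bt09]). Vologodsky obtained an integral one from DG categories and h-descent [Vo12]. Others pass through Nori motives [Ha16], [CG17] or $\infty$-categories of Hodge modules [Tu23]. All of these start from the mixed Hodge theory of open varieties. Lecomte and Wach [LW] instead obtain both filtrations by truncation, using Bondarko's weight structure. We construct their functor from the Hodge theory of smooth projective varieties, with neither logarithmic forms nor weight structures.

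Fix an embedding $\sigma:k\hookrightarrow\mathbf C$. Let $t_\sigma$ be the topological realization [L08] and $\mathbf\Omega$ the De Rham complex with transfers [LW09]. A *projective complex* is a bounded complex $C$ of smooth projective varieties and finite correspondences. Its motive is $\mathbf M(C)$, and $C^{\le n}$ is its stupid truncation.

**THEOREM 0.1.** *There is an exact contravariant functor $R$ from $\mathbf{DM}_{\rm gm}(k)$ to mixed $\mathbf Z$-Hodge complexes such that, for each $q\in\mathbf Z$, the twist $R(\mathbf M)(q)\simeq R(\mathbf M(-q))$ has components*
$$\big(\mathrm{RHom}(t_\sigma\mathbf M,(2i\pi)^q\mathbf Z),\ \ \mathrm{RHom}(\mathbf M,\mathbf\Omega),\ \ \mathrm{RHom}(\mathbf M,\mathbf\Omega)\otimes_k\mathbf C\big).$$
*The filtrations come from truncations in the following sense.*

*(i) After a Tate twist, every geometric motive is a direct summand of $\mathbf M(C)$ for a projective complex $C$. For every projective complex $C$, the weight filtration of $R(\mathbf M(C))$ is given by the $C^{\le n}$, and its Hodge filtration by the $\mathbf\Omega^{\ge p}$.*

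*(ii) Let $w_{\le n}\mathbf M$ be any weight truncations of $\mathbf M$ in the sense of [Bo10], with weight complex $\mathbf M^{(\cdot)}$. On rational cohomology,*
$$W_nH^j(\mathbf M)=\mathrm{Im}\big(H^j(w_{\le n}\mathbf M)\to H^j(\mathbf M)\big),$$
*and the Hodge structure $\mathrm{Gr}^W_nH^j(\mathbf M)$, of weight $j+n$, is the homology of $H^{j+n}(\mathbf M^{(\cdot)})$ at the $n$-th place.*

This is Theorem 0.1 of [LW], and taking cohomology gives their Theorem 4.2.1. The category of Hodge complexes, and its relation to Deligne's indexing, are made explicit in 4.2.

We separate (i) from (ii) because the differentials of a complex of Chow motives compose to zero only up to homotopy. They must be lifted before one has a double complex to truncate, and (i) provides such double complexes. Bondarko's theory enters only in (ii), which refers to it.

The difficulty is that $\mathbf\Omega^{\ge p}$ is not homotopy invariant. It gives the wrong filtration on open varieties, and morphisms of motives are fractions which pass through open varieties. We show that these can be avoided.

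**PRINCIPLE 0.2.** *Let $G$ be an exact functor from the homotopy category of projective complexes to a pseudo-abelian triangulated category. If $G(C)=0$ whenever $\mathbf M(C)=0$, then $G$ extends to an exact functor on $\mathbf{DM}^{\rm eff}_{\rm gm}(k)$. Natural transformations extend uniquely.*

The effective case of the theorem follows quickly. A projective complex has an evident mixed Hodge complex. If its motive vanishes, so does its Betti cohomology, and a mixed Hodge complex without cohomology is zero.

Section 1 proves the principle. Sections 2 and 3 recall the De Rham and Betti realizations. Section 4 compares them, proves the theorem, and indicates the origin of the ideas used.

**CONVENTIONS.** *A variety is a smooth quasi-projective $k$-scheme, and $pt=\mathrm{Spec}\,k$. For $U$ open in $X$, we write $X/U$ for the cone of $U\to X$. The value of a complex of presheaves on a bounded complex of varieties is the total complex.*

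## 1. Voevodsky motives

### 1.1. The motivic categories

Let $\mathcal K$ be the homotopy category of bounded complexes of varieties and finite correspondences, and $\mathcal P$ the full subcategory of projective complexes. Let $\mathcal N\subset\mathcal K$ be the thick subcategory generated by the homotopy complexes $[X\times\mathbf A^1\to X]$ and the Mayer–Vietoris complexes.

By definition [V00], $\mathbf{DM}^{\rm eff}_{\rm gm}(k)$ is the pseudo-abelian envelope of $\mathcal K/\mathcal N$. One obtains $\mathbf{DM}_{\rm gm}(k)$ by inverting the motive $\mathbf Z(1)[2]$ of $\mathbf L=[\mathbf P^1\to pt]$, placed in degrees $0,1$. As usual, quasi-projectivity is no restriction: it does not change the Nisnevich sheaves with transfers, and the embedding theorem [V00, 3.2.6] applies with either convention.

We also use the quotient $\mathcal K'$ of $\mathcal K$ by the triangulated subcategory generated by the homotopy complexes alone. A morphism of $\mathcal K$ or $\mathcal K'$ is an *equivalence* if it induces an isomorphism of motives. We need four standard facts.

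(1.1.1) *Purity* ([V00, 3.5.4], [Dé12, §1]). For a smooth divisor $D\subset X$ there is an isomorphism $\mathbf M(X/(X-D))\simeq\mathbf M(D)(1)[2]$. It is natural for morphisms $X'\to X$ such that the scheme $X'\times_XD$ is a smooth divisor of $X'$.

(1.1.2) *Squaring.* The map $\psi:t\mapsto t^2$ acts by $2$ on $\mathbf M(\mathbf P^1/\mathbf A^1)$. Indeed, by excision and homotopy invariance this is the shifted reduced motive of $\mathbf G_m$. On $\mathbf G_m$, the correspondence $y^2-\big(s(t^2+1)+2(1-s)t\big)y+t^2=0$, with $s\in\mathbf A^1$, is a homotopy from $2[t]$ to $[t^2]+[1]$.

(1.1.3) *Symmetric powers* [SV96, 6.8]. Effective finite correspondences from $X$ to $Y$ are, compatibly with composition, the morphisms $X\to\coprod_d\mathrm{Sym}^dY$.

(1.1.4) *Resolution* (Hironaka, in the form of [Sz94], [BDMV14]). Let $\partial Z$ be a simple normal crossings divisor in a variety $Z$. Every projective compactification of $Z$ is dominated by a *good* one, that is, a smooth projective $V$ in which $V-Z$ is a divisor and $(V-Z)\cup\overline{\partial Z}$ has simple normal crossings.

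### 1.2. The complement of a divisor

Let $D$ be a smooth divisor in a variety $X$, and $U=X-D$. Let $\pi:Y\to X\times\mathbf P^1$ be the blow-up of $D\times0$. Let $j_0,j_1:X\to Y$ be the strict transforms of $X\times0$ and $X\times1$. Since $\psi$ fixes $0$ and $1$, we have a complex, in degrees $0$ to $3$,
$$\Phi(X,D):\qquad X\oplus X\xrightarrow{(j_1,\,-j_0)}Y\xrightarrow{\ \psi\pi-\pi\ }X\times\mathbf P^1\xrightarrow{\ \mathrm{pr}\ }X .$$
It is projective if $X$ is. Termwise open immersions give a morphism $U\otimes Q\to\Phi(X,D)$, where
$$Q:\qquad pt\oplus pt\xrightarrow{(j_1,\,-j_0)}\mathbf A^1\xrightarrow{\ \psi-\mathrm{id}\ }\mathbf A^1\longrightarrow pt .$$
Projection onto the first summand in degree $0$ defines compatible augmentations $\Phi(X,D)\to X$ and $Q\to pt$. The kernel of the second is an extension of $[pt\to\mathbf A^1]$ by $[\mathbf A^1\to pt]$. Hence $K\otimes Q\to K$ is invertible in $\mathcal K'$ for every $K$.

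**LEMMA 1.2.1.** *The morphism $U\otimes Q\to\Phi(X,D)$ is an equivalence.*

PROOF: Put $Y'=\pi^{-1}(X\times\mathbf A^1)$. The morphism factors through
$$\Phi'=[X\oplus X\to Y'\to X\times\mathbf A^1\to X].$$
By Mayer–Vietoris, $\pi:Y/Y'\to X\otimes(\mathbf P^1/\mathbf A^1)$ is an equivalence. By (1.1.2), $\psi\pi-\pi$ induces the same morphism of motives as $\pi$. Thus $\Phi'\to\Phi(X,D)$ is an equivalence.

In both $U\otimes Q$ and $\Phi'$, the last two terms form a subcomplex with zero motive. It remains to prove that
$$(j_1,-j_0):\ X/U\oplus X/U\longrightarrow Y'/(U\times\mathbf A^1)$$
is an equivalence. The complement of $U\times\mathbf A^1$ in $Y'$ is the union of the exceptional divisor $E$ and the strict transform $D'\simeq D\times\mathbf A^1$. Consider the triangle
$$(Y'-D')/(U\times\mathbf A^1)\longrightarrow Y'/(U\times\mathbf A^1)\longrightarrow Y'/(Y'-D').$$

The map $j_0$ avoids $D'$ and pulls $E$ back to $D$. It therefore maps $X/U$ to the first term. By (1.1.1), this map is a twist of the zero section $D\to E-D'$ of a line bundle, so it is an equivalence.

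The map $j_1$ pulls $D'$ back to $D$. By (1.1.1), the map it induces from $X/U$ to the third term is a twist of $D\times1\to D\times\mathbf A^1$, again an equivalence. So the triangle of motives splits, and $j_0,j_1$ give its two summands. ∎

Let $f:K\to C$ be a morphism of $\mathcal K'$ with $C\in\mathcal P$. We say that $f$ *has a projective model* if it factors as
$$K\xrightarrow{\ e\ }C'\xrightarrow{\ g\ }C,$$
with $e$ an equivalence in $\mathcal K'$ and $g$ a morphism of $\mathcal P$.

Let $D_1,\dots,D_r$ be the components of a simple normal crossings divisor in a variety $V$. A variety $X$ over $V$ is *transverse* if each $X\times_V\bigcap_{i\in I}D_i$ is empty or smooth of pure codimension $|I|$ in $X$. Write $X^\circ$ for the complement of the inverse images of the $D_i$.

**COROLLARY 1.2.2.** *Let $K$ be a bounded complex of transverse projective varieties, whose differentials are integral combinations of $V$-morphisms. Then $K^\circ\to K$ has a projective model.*

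PROOF: We use induction on $r$, the case $r=0$ being trivial. If $x$ is a local equation of $D_r$, the blow-up in $\Phi(V,D_r)$ is given by $xu=tv$, with $[u:v]\in\mathbf P^1$. Hence
$$X\times_V\Phi(V,D_r)=\Phi(X,X\times_VD_r)$$
for transverse $X$. The same holds for each $X\times_V\bigcap_{i\in I}D_i$ with $r\notin I$. So the total complex $K_1=K\times_V\Phi(V,D_r)$ satisfies the hypotheses for $D_1,\dots,D_{r-1}$.

Let $K_1^*$ be obtained from $K_1$ by removing these $r-1$ divisors. In $\mathcal K'$, the morphism $K^\circ\to K$ is the composite
$$K^\circ\xleftarrow{\ \sim\ }K^\circ\otimes Q\longrightarrow K_1^*\longrightarrow K_1\longrightarrow K .$$
The second arrow is an equivalence, by Lemma 1.2.1 applied termwise. The third has a projective model by induction. The last is in $\mathcal P$. ∎

### 1.3. Morphisms to a projective complex

Let $S=[pt\oplus pt\to\mathbf A^1]$ be the quotient of $Q$ formed by its first two terms. The augmentation gives natural morphisms $\varepsilon_n:K\otimes S^{\otimes n}\to K$, invertible in $\mathcal K'$.

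**LEMMA 1.3.1.** *Every morphism $K\to L$ of $\mathcal K'$ has the form $f\varepsilon_n^{-1}$, with $f:K\otimes S^{\otimes n}\to L$ in $\mathcal K$.*

PROOF: Call $N\in\mathcal K$ *nil* if some $\varepsilon_n:N\otimes S^{\otimes n}\to N$ is zero in $\mathcal K$. As a complex of presheaves, $[\mathbf A^1\to pt]$ is homotopy equivalent to $I=\mathbf Z_{tr}(\mathbf A^1)/\mathbf Z_{tr}(0)$. Multiplication $I\otimes\mathbf A^1\to I$ is a null-homotopy of $\varepsilon_1$. So the homotopy complexes are nil.

Suppose that $N_1\to N\to N_2$ is a triangle, with $\varepsilon_a=0$ on $N_1$ and $\varepsilon_b=0$ on $N_2$. On $N$, the map $\varepsilon_b$ factors through $N_1$, and naturality gives $\varepsilon_{a+b}=0$. So nil objects form a triangulated subcategory.

A morphism of $\mathcal K'$ is thus a fraction $gs^{-1}$, where $s:K_1\to K$ has a nil cone $N$. For large $n$ the composite $K\otimes S^{\otimes n}\to K\to N$ vanishes, by naturality. Then $\varepsilon_n=sh$ for some $h$, and we take $f=gh$. ∎

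**PROPOSITION 1.3.2.** *Let $U$ be a connected variety and $C\in\mathcal P$. Every morphism $U[j]\to C$ of $\mathcal K'$ has a projective model.*

PROOF: We may assume $j=0$. By Lemma 1.3.1 it suffices to treat a morphism of complexes $f:U\otimes S^{\otimes n}\to C$.

Put $Z=U\times\mathbf A^n$ and $\partial Z=\{\prod t_i(t_i-1)=0\}$. The terms of $U\otimes S^{\otimes n}$ are sums of faces $Z_\alpha$ of $Z$, and its differentials are signed inclusions. In a good compactification $V$, the closures $V_\alpha$ of the faces are smooth and transverse to the components of $V-Z$. They form a complex $K$ as in Corollary 1.2.2, with $K^\circ=U\otimes S^{\otimes n}$. So it is enough to choose $V$ such that $f$ extends to $K$.

By (1.1.3), $f$ is described by finitely many morphisms from faces $Z_\alpha$ to projective schemes $\mathrm{Sym}^dC^i$. Take any good $V$. Each of these morphisms gives a rational map on the smooth variety $V_\alpha$, whose base scheme is disjoint from $Z$. Blow up the product of the ideals of these base schemes in $V$, and dominate the result by a good compactification (1.1.4).

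On the new $V_\alpha$ the base ideals are invertible, so all the morphisms extend. The resulting correspondences commute with the differentials, since they do so on dense open subsets. ∎

### 1.4. Localization

**PROPOSITION 1.4.1.** *Let $u:C\to L$ be a morphism of $\mathcal K$ with $C\in\mathcal P$. There is an equivalence $e:L\to C'$ in $\mathcal K'$, with $C'\in\mathcal P$, such that $eu$ comes from a morphism of $\mathcal P$.*

PROOF: Replace $L$ by the mapping cylinder of $u$. Adding one connected variety at a time, in order of decreasing degree, we get subcomplexes $C=L_0\subset\dots\subset L_m=L$ and triangles
$$U_i[n_i]\xrightarrow{\ h_i\ }L_{i-1}\longrightarrow L_i .$$

We construct equivalences $e_i:L_i\to C_i$ with $C_i\in\mathcal P$, starting from $e_0=\mathrm{id}_C$. By Proposition 1.3.2, $e_{i-1}h_i=ge'$, with $e'$ an equivalence and $g$ in $\mathcal P$. Let $C_i$ be the cone of $g$. Complete $(e',e_{i-1})$ to a morphism of triangles in $\mathcal K'$. Its third component $e_i$ is an equivalence. Its restriction to $L_{i-1}$ is $e_{i-1}$ followed by the morphism $C_{i-1}\to C_i$ of $\mathcal P$. Take $e=e_m$. ∎

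**THEOREM 1.4.2.** *The functor $\mathcal P/(\mathcal P\cap\mathcal N)\to\mathcal K/\mathcal N$ is an equivalence of categories.*

PROOF: It is essentially surjective by Proposition 1.4.1 with $C=0$.

A morphism between projective complexes $C_1,C_2$ in $\mathcal K/\mathcal N$ is a fraction $s^{-1}f$, with $f:C_1\to L$ and an equivalence $s:C_2\to L$. Apply Proposition 1.4.1 to $(f,s):C_1\oplus C_2\to L$. Then $s^{-1}f=(es)^{-1}(ef)$ is a fraction in $\mathcal P$. So the functor is full.

It kills no nonzero object, so it reflects isomorphisms. Suppose that it kills a morphism $f$, and take a triangle $C_1\xrightarrow{f}C_2\xrightarrow{i}C_3$. The image of $i$ has a retraction, which lifts to some $r$ by fullness. Then $ri$ is invertible and $rif=0$, so $f=0$. ∎

Principle 0.2 follows, by the universal properties of the Verdier quotient and of the pseudo-abelian envelope [BS01].

## 2. De Rham realization

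### 2.1. Construction

The complex $\mathbf\Omega$ consists of Nisnevich sheaves of $k$-vector spaces with transfers [LW09]. Choose a Cartan–Eilenberg injective resolution $J^{\cdot,\cdot}$ in that category, with total complex $J$. By [V00, 3.1.8],
$$H^n(J^{p,\cdot}(X))=H^n(X,\Omega^p_{X/k}).$$
De Rham cohomology is homotopy invariant, so $J(K)$ represents $\mathrm{RHom}(\mathbf M(K),\mathbf\Omega)$ for $K\in\mathcal K$.

Multiplication by $dt/t$ identifies $\mathrm{RHom}(\mathbf M,\mathbf\Omega)$ with $\mathrm{RHom}(\mathbf M(1),\mathbf\Omega)$; its inverse is the residue of 4.3. For non-effective motives, $\mathrm{RHom}(\mathbf M,\mathbf\Omega)$ is understood through this periodicity.

### 2.2. The two filtrations

Put $F^pJ=\bigoplus_{i\ge p}J^{i,\cdot}$, a resolution of $\mathbf\Omega^{\ge p}$. For a projective complex $C$, the filtrations in Theorem 0.1 (i) are
$$W_nJ(C)=J(C^{\le n}),\qquad F^pJ(C)=(F^pJ)(C).$$

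The graded pieces of $W$ depend on $C$, as the cone of an identity shows. Following Beilinson [B86], we therefore record $W$ through its décalage $\widehat W$. An element $x$ of degree $j$ lies in $\widehat W_m$ when $x\in W_{m-j}$ and $dx\in W_{m-j-1}$. In terms of the canonical truncation $\tau$, this says
$$\widehat W_mJ(C)=(\tau_{\le m}J)(C),\tag{2.2.1}$$
where $J$ is truncated as a complex of presheaves. On cohomology, $W_nH^j=\widehat W_{n+j}H^j$. We define $W$ and $\widehat W$ in the same way for any complex of presheaves with transfers.

## 3. Betti realization

Let $\mathrm{Sing}_n(X)$ be the group completion of the monoid of continuous maps $\Delta^n\to\coprod_d\mathrm{Sym}^dX(\mathbf C)$. By (1.1.3), the complex $\mathrm{Sing}(X)$ is functorial for finite correspondences. By the Dold–Thom theorem [SV96, §8], the inclusion of ordinary singular chains is a quasi-isomorphism.

Thus $K\mapsto\mathrm{Sing}(K)$ kills $\mathcal N$. It induces the functor $t_\sigma$ of [L08], which extends to $\mathbf{DM}_{\rm gm}(k)$ by means of the Eilenberg–Zilber product. Put
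$$B(X)=\mathrm{Hom}^\cdot\big(\mathrm{Sing}(X),[\mathbf Q\to\mathbf Q/\mathbf Z]\big).$$
This is a complex of presheaves with transfers, and $B(K)$ represents $\mathrm{RHom}(t_\sigma\mathbf M(K),\mathbf Z)$.

## 4. Hodge realization

### 4.1. Comparison of the two realizations

Let $\mathcal E(X)$ be the complex of $\mathbf C$-valued cochains on the smooth singular simplices of $X(\mathbf C)$. Restriction of rational cochains and integration of forms give morphisms of complexes of presheaves
$$B\longrightarrow\mathcal E\xleftarrow{\ \int\ }\mathbf\Omega .$$

Only the transfers on $\mathcal E$ are missing. They are supplied by the h-topology, generated by open covers and proper surjections. Every $k$-scheme of finite type has an h-cover by varieties, so h-sheaves may be regarded as defined on varieties.

**LEMMA 4.1.1** (Suslin–Voevodsky [SV96]). *Every abelian h-sheaf has natural transfers. Every morphism of presheaves from a presheaf with transfers to an h-sheaf commutes with transfers.*

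PROOF: Given $X\to\mathrm{Sym}^dY$, pull back $Y^d\to\mathrm{Sym}^dY$ and resolve singularities. We obtain a proper surjection $X'\to X$ on which the correspondence becomes a sum of morphisms.

So $\mathbf Z[\mathrm{Hom}(-,Y)]\to\mathbf Z_{tr}(Y)$ is h-locally surjective. It is also injective on connected varieties. For an h-sheaf $G$ we get $G(Y)=\mathrm{Hom}(\mathbf Z_{tr}(Y),G)$, where Hom is taken in presheaves without transfers. This formula defines the transfers, and the second assertion follows from Yoneda's lemma. ∎

Let $A$ be a resolution of the h-sheafification of $\mathcal E$ by injective h-sheaves of $\mathbf C$-vector spaces, in degrees $\ge0$.

**LEMMA 4.1.2.** *For every variety $X$, the map $\mathcal E(X)\to A(X)$ is a quasi-isomorphism.*

PROOF: On varieties, $\mathcal E$ is quasi-isomorphic to the complex of all singular cochains, which is defined on all schemes of finite type. By Verdier's theorem [SGA4, V 7.4.1], $H^n(A(X))$ is therefore the colimit of the groups $H^n(X_\cdot(\mathbf C),\mathbf C)$ over h-hypercovers $X_\cdot\to X$. Open covers and proper surjections are of universal cohomological descent [D74, 5.3.5], so each of these groups is $H^n(X(\mathbf C),\mathbf C)$. ∎

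The terms of $A$ remain injective over $\mathbf Z$ and $k$, since $\mathbf C$ is flat over both. Hence:

(4.1.3) *A Nisnevich-local quasi-isomorphism of complexes of presheaves induces a bijection on homotopy classes of maps to $A$. By Lemma 4.1.1, these maps and homotopies respect transfers whenever their source has transfers.*

In particular, integration extends up to homotopy from $\mathbf\Omega$ to $J$. We obtain a diagram of complexes of presheaves with transfers
$$\mathcal R=\big(B\xrightarrow{\ b\ }A\xleftarrow{\ a\ }J\big).$$
For $X$ projective, $a$ and $b$ become quasi-isomorphisms over $\mathbf C$ and give the classical comparison by integration, by De Rham's theorem and [GAGA]. Hodge theory [D71, 2.2] then says:

(4.1.4) *For $X$ projective, the maps $H^m(F^pJ(X))\to H^m(J(X))$ are injective and define a pure Hodge structure of weight $m$.*

Correspondences induce morphisms of these Hodge structures, because they act on $\mathcal R$.

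### 4.2. Hodge theory

A *diagram* is a triple $K=(K_B\xrightarrow{b}K_{\mathbf C}\xleftarrow{a}K_{DR})$ of complexes over $\mathbf Z$, $\mathbf C$ and $k$. Each carries an increasing filtration $\widehat W$, preserved by $a$ and $b$, and $K_{DR}$ carries a decreasing filtration $F$. We write $\mathrm{Gr}_m=\widehat W_m/\widehat W_{m-1}$, and allow $\widehat W_\infty$ and $F^{-\infty}$ to denote the whole complex. The twist $K(q)$ replaces $b$, $\widehat W_m$, $F^p$ by $(2i\pi)^qb$, $\widehat W_{m+2q}$, $F^{p+q}$.

Call $K$ *negligible* if $K_B$ and all the complexes $\widehat W_mK_B\otimes\mathbf Q$, $\widehat W_mK_{\mathbf C}$, $F^p\widehat W_mK_{DR}$ are acyclic. Let $\mathcal D$ be the quotient of the homotopy category of diagrams by the negligible ones. These are stable under direct sums. So $\mathcal D$ has countable sums, and is pseudo-abelian [BN93, 1.5 and 3.2].

DEFINITION 4.2.1 (cf. [B86, §3]). A diagram is a *mixed $\mathbf Z$-Hodge complex* if:

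- (a) $\bigoplus_nH^n(K_B)$ is finitely generated, and over $\mathbf C$ the maps $a,b$ are quasi-isomorphisms on each $\widehat W_m$, $m\le\infty$;
- (b) the inclusions $\widehat W_mK_{DR}\subset K_{DR}$ are injective on cohomology, as are the inclusions of $F^p$ in $K_{DR}$, in $\widehat W_mK_{DR}$ and in $\mathrm{Gr}_mK_{DR}$;
- (c) the induced filtrations make each $H^n(K)$ a mixed Hodge structure.

We regard these as a full subcategory of $\mathcal D$. The conditions pass to isomorphic objects and to direct summands. By (a) and (b), *a mixed Hodge complex with $K_B$ acyclic is negligible.*

For $C\in\mathcal P$, let $R(C)$ be the diagram $\mathcal R(C)$ with the filtrations $\widehat W$ and $F$ of 2.2. By (2.2.1), this is an exact functor $\mathcal P^{\rm op}\to\mathcal D$.

**LEMMA 4.2.2.** *The diagram $R(C)$ is a mixed Hodge complex.*

PROOF: Condition (a) holds for each term of $C$, hence for $C$.

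By (2.2.1) and (4.1.4), $\mathrm{Gr}_mR(C)$ is $F$-filtered quasi-isomorphic to the complex formed by the $H^m(\mathcal R(C^i))$, shifted by $-m$. This is a complex of pure Hodge structures of weight $m$, so its differentials are strict. Hence $H^n(\mathrm{Gr}_m)$ is pure of weight $m$, and $H^n(F^p\mathrm{Gr}_m)$ injects into it.

We show by induction on $m$ that $H^n(F^p\widehat W_m)$ injects into $H^n(\widehat W_m)$, and that the latter is a mixed Hodge structure of weights $\le m$. We start from $\widehat W_{-1}=0$. The connecting map
$$\delta:H^n(\mathrm{Gr}_m)\to H^{n+1}(\widehat W_{m-1})$$
is defined over $\mathbf Q$ and preserves $F$, hence also $\bar F$. Over $\mathbf C$, its source is spanned by the subspaces $F^p\cap\bar F^{m-p}$. These vanish in its target, whose weights are less than $m$. So $\delta=0$ over $\mathbf C$.

By the injectivity already known for $\widehat W_{m-1}$, the connecting map for $F^p$ vanishes too. For all $p\ge-\infty$ we get exact sequences of De Rham components
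$$0\to H^n(F^p\widehat W_{m-1})\to H^n(F^p\widehat W_m)\to H^n(F^p\mathrm{Gr}_m)\to0 .$$
They give the injectivity for $\widehat W_m$. They also show that $F$ on $H^n(\widehat W_m)$ induces the given filtrations on the subspace and the quotient. This completes the induction.

For large $m$, all the inclusions $F^p\widehat W_m\subset F^p$ are quasi-isomorphisms. This proves (b) and (c). ∎

**THEOREM 4.2.3.** *The functor $R$ extends to an exact contravariant functor from $\mathbf{DM}^{\rm eff}_{\rm gm}(k)$ to mixed Hodge complexes, with the components stated in Theorem 0.1.*

PROOF: If $\mathbf M(C)=0$, then $B(C)$ is acyclic, so $R(C)$ is negligible by Lemma 4.2.2. Principle 0.2 gives the extension. Its values are summands of objects $R(C)$, hence mixed Hodge complexes.

Its Betti and De Rham components agree on $\mathcal P$ with $\mathrm{RHom}(t_\sigma(-),\mathbf Z)$ and $\mathrm{RHom}(-,\mathbf\Omega)$. By the uniqueness in Principle 0.2, they agree everywhere. The complex component is identified by (a). ∎

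REMARK 4.2.4. With the filtration $W$, the diagram $\mathcal R(C)$ is a mixed Hodge complex in the original indexing of [D74, 8.1.5], since $\mathrm{Gr}^W_n\mathcal R(C)=\mathcal R(C^n)[n]$.

There is also a functor from our mixed Hodge complexes to Deligne's, whose components are objects of derived categories. Keep $K_B$. In the derived category of a field, a complex is canonically isomorphic to $\bigoplus_jH^j[-j]$. Filter the other components, so represented, by $F$ and by $W_nH^j=\widehat W_{n+j}H^j$. Condition (c) gives Deligne's axiom. Theorem 0.1 therefore gives a functor in his convention as well.

### 4.3. Tate twists and weights

**PROPOSITION 4.3.1.** *On effective motives there is an isomorphism of exact functors $R(\mathbf M(1)[2])\simeq R(\mathbf M)(-1)[-2]$.*

PROOF: By Principle 0.2 it suffices to construct it on $\mathcal P$. It will be integration along $\mathbf P^1$.

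Write $\mathcal R(X\times\mathbf P^1)=\mathcal R(X)\oplus\widetilde{\mathcal R}(X)$, using a rational point. Then $R(C\otimes\mathbf L)$ is homotopy equivalent to $\widetilde{\mathcal R}(C)$. We shall join $\widetilde{\mathcal R}$ to $\mathcal R(-1)[-2]$ by morphisms of diagrams of presheaves with transfers which are quasi-isomorphisms on every variety, filtered for $F$. By (2.2.1), they are then automatically filtered quasi-isomorphisms for $\widehat W$, also on each $F^p$.

The standard cover of $\mathbf P^1$ gives a complex
$$T=[\mathbf G_m\to\mathbf A^1\oplus\mathbf A^1\to pt]$$
in degrees $-1,0,1$, with a morphism $T\to\mathbf L$. Put $G^T(X)=G(X\otimes T)$. By Mayer–Vietoris, $\widetilde{\mathcal R}\to\mathcal R^T$ is a quasi-isomorphism of the required kind.

*Betti component.* Choose a smooth singular $2$-cycle $\gamma$ of $T$ which generates its homology and whose component on $\mathbf G_m$ is the unit circle. Transposing the product $c\mapsto c\times\gamma$ gives maps
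$$\theta_B:B^T\to B[-2],\qquad\theta_{\mathcal E}:\mathcal E^T\to\mathcal E[-2].$$
They are compatible, and are quasi-isomorphisms by the Künneth formula. The first respects transfers.

*De Rham component.* Let $\rho:\mathbf\Omega^T\to\mathbf\Omega(-1)[-2]$ be integration along $\gamma$, divided by $2i\pi$. Up to the usual sign, it takes the coefficient of $dt/t$ on $X\times\mathbf G_m$. It vanishes on the other terms, since a curve has no holomorphic forms of degree $\ge2$. Fubini's theorem gives
$$\textstyle\theta_{\mathcal E}\circ\int=2i\pi\int\circ\,\rho.\tag{4.3.2}$$

The map $\rho$ is a filtered quasi-isomorphism, because $\mathcal O(T)$ is acyclic and $\Omega^1(T)$ has cohomology $k\,dt/t$. It commutes with transfers. Indeed, a correspondence becomes a combination of morphisms on a cover $X'\to X$ as in Lemma 4.1.1, and pull-back of forms to $X'$ is injective.

The map $\mathbf\Omega^T\to J^T$ is a filtered quasi-isomorphism on affine varieties, hence one of sheaves. The complex $J$ is bounded below, and its filtration is finite in each degree, with injective graded pieces. So $\rho$ extends, up to filtered homotopy, to a filtered map $\theta_J:J^T\to J(-1)[-2]$ of complexes of sheaves with transfers. This is a filtered quasi-isomorphism on affine varieties, and then on all varieties by Mayer–Vietoris.

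*Compatibility.* By Lemma 4.1.2 and (4.1.3), the map $(2i\pi)^{-1}\theta_{\mathcal E}$ extends up to homotopy to $\theta_A:A^T\to A[-2]$. By (4.3.2) and (4.1.3), there are homotopies respecting transfers
$$\theta_A\,b\simeq(2i\pi)^{-1}b\,\theta_B,\qquad\theta_A\,a\simeq a\,\theta_J .$$
Let $\mathcal R'$ be $\mathcal R^T$ with its middle term replaced by the mapping cylinder of $(B^T\otimes\mathbf C)\oplus(J^T\otimes_k\mathbf C)\to A^T$. The three maps and the two homotopies give the required quasi-isomorphisms
$$\mathcal R^T\longleftarrow\mathcal R'\longrightarrow\mathcal R(-1)[-2].\qquad∎$$

PROOF OF THEOREM 0.1: By Proposition 4.3.1, the formula $R(\mathbf M(-n))=R(\mathbf M)(n)$ extends $R$ to an exact functor on $\mathbf{DM}_{\rm gm}(k)$. On the components, that proposition uses the Eilenberg–Zilber product and the inverse of multiplication by $dt/t$. These are the isomorphisms which extend the Betti and De Rham realizations, so the components are as stated.

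Assertion (i) follows from Theorem 1.4.2 and the construction.

For (ii), recall from [Bo10] the triangle
$$w_{\ge n+1}\mathbf M\to\mathbf M\to w_{\le n}\mathbf M .$$
Its outer terms are successive extensions of objects $P[-i]$, with $P$ a Chow motive and with $i\ge n+1$ and $i\le n$ respectively. Such a $P$ is a summand of some $\mathbf M(X)(r)[2r]$ with $X$ projective. So $H^j(P[-i])=H^{j+i}(P)$ is pure of weight $j+i$. In the exact sequence of rational mixed Hodge structures
$$H^j(w_{\le n}\mathbf M)\to H^j(\mathbf M)\to H^j(w_{\ge n+1}\mathbf M),$$
the first term has weights $\le j+n$ and the last has weights $>j+n$. The image of the first map is therefore $\widehat W_{j+n}=W_n$.

Finally, the weight spectral sequence $E_1^{-n,m}=H^m(\mathbf M^{(n)})\Rightarrow H^{m-n}(\mathbf M)$ is a spectral sequence of mixed Hodge structures. Its $m$-th row is pure of weight $m$, so it degenerates at $E_2$. This gives the graded pieces. ∎

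### 4.4. Comparison with earlier constructions

The closest result to Theorem 1.4.2 that we know is Bondarko's description of motives as twisted complexes of projective varieties ([Bo09], see also [BV08]). There the morphisms and higher differentials are correspondences on affine cubes, on which $\mathbf\Omega^{\ge p}$ gives the wrong filtration. Theorem 1.4.2 replaces them by fractions of ordinary morphisms of projective complexes. We have not found this statement in the literature. Principle 0.2 is in the spirit of the extension theorems of Gillet–Soulé [GS96] and Guillén–Navarro Aznar [GN02], which produce functors on varieties rather than on motives.

Several ingredients are borrowed.

- Lemma 1.2.1 is a form of deformation to the normal cone, as in the purity theorem of [MV99]. The use of its $\mathbf P^1$ version is inspired by Tang's Gysin map [Ta26]. The differential $\psi\pi-\pi$ cancels the extra Tate summand without leaving projective varieties.
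- Lemma 1.3.1 is the cubical Suslin complex in the language of fractions.
- Extending correspondences to compactifications through symmetric powers, as in Proposition 1.3.2, comes from [DG05] and [Bt09].
- The h-topology supplies the transfers in [Vo12]. Here it is applied only to unfiltered singular cochains.
- Lemma 4.2.2 is Deligne's weight argument [D74, 8.1], in the case where no logarithmic poles occur.
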